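# A uniform all-orders eigenvalue law for the Benilov–O'Brien–Sazonov operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Weir proved that the eigenvalues of $-i(\varepsilon\sin\theta\,u'+u)'$ on the circle satisfy $\lambda_n=\varepsilon\pi^2n^2/(2\beta^2)+O(n^{4/3})$ for fixed $\varepsilon$. Davies and Weir proved that $\lambda_n\to n$ as $\varepsilon\to0$ for fixed $n$. We prove a single asymptotic expansion, to all orders, whose remainder is uniform in $n\ge1$ and $0<\varepsilon<2$. It holds when $\sin$ is replaced by any analytic coefficient with the same symmetries, signs and simple zeros. For Lipschitz coefficients we prove a uniform Bohr–Sommerfeld rule and a Weyl law with remainder $O(n)$, and we determine the norms of all spectral projections up to a constant factor.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Call $f:\mathbb T\to\mathbb R$ *admissible* if it is Lipschitz, with constant $L$, and for some $c>0$
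$$f(-\theta)=-f(\theta),\qquad f(\pi-\theta)=f(\theta),\qquad f(\theta)\ge c\sin\theta\ \text{ on }[0,\pi].$$
For $0<\varepsilon<2$ define an operator in $L^2(\mathbb T)$ by
$$Au=-i(\varepsilon fu'+u)'.$$
Its domain consists of those $u\in C(\mathbb T)$ that are locally absolutely continuous off $\{0,\pi\}$ and satisfy $\varepsilon fu'+u\in H^1(\mathbb T)$. This is the realization used in [BMR, §2]. For $f=\sin$ it is the closure of the same expression on $C^2(\mathbb T)$ [CKP, §§2, 4], which is the operator $-iH$ of [W2]. Put
$$\beta=\int_0^{\pi/2}f(\theta)^{-1/2}\,d\theta .$$
The spectrum consists of real eigenvalues $\lambda_n$, $n\in\mathbb Z$, listed in increasing order with $\lambda_{-n}=-\lambda_n$ (see §2).

### Previous results

For $f=\sin$, Davies [D] proved that the resolvent is compact, and Weir [W1] proved that the spectrum is real. In [W2] Weir identified the positive eigenvalues with those of a self-adjoint operator and deduced, for fixed $\varepsilon$,
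$$-C_\varepsilon\le\lambda_n-\frac{\varepsilon\pi^2n^2}{2\beta^2}\le C_\varepsilon n^{4/3}.$$
Davies and Weir [DW] proved that $\lambda_n\to n$ as $\varepsilon\to0$ for fixed $n$. Chugunova, Karabash and Pyatkov [CKP] proved that the eigenfunctions are complete but do not form a Riesz basis. A leading-order WKB rule was derived formally in [BOS] and studied further in [CP].

For general $f$, under slightly different regularity assumptions, Boulton, Levitin and Marletta [BLM] proved that the eigenvalues are real. Boulton, Marletta and Rule [BMR] proved that there are infinitely many, all simple, that the resolvent lies in every Schatten class with $p>2/3$, and that the eigenfunctions do not form an unconditional basis. A recent summary is in [BM].

The case $f=\sin$ was also studied by Chugunova and Volkmer [CV], whose paper I have not been able to consult. I therefore claim no priority for the special cases obtained below by taking $f=\sin$ and freezing $\varepsilon$ or $n$. The new results are the estimates uniform in both parameters, to all orders, and their validity for general $f$.

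### Results

Throughout, $n\ge1$ and $0<\varepsilon<2$. **Constants in $O$, $\lesssim$ and $\asymp$ depend only on $f$ and on the order of truncation**, unless a subscript $\varepsilon$ is shown. Roots are principal. For $\lambda\ge0$ define real functions $\mathcal R,\mathcal N$ by
$$\mathcal R(\lambda)+i\pi\mathcal N(\lambda)=\int_0^\pi\frac{\sqrt{1+4i\varepsilon\lambda f}-1}{2\varepsilon f}\,d\theta .$$
The function $\mathcal N$ is strictly increasing, since $\pi\mathcal N'=\int_0^\pi\operatorname{Re}(1+4i\varepsilon\lambda f)^{-1/2}d\theta$.

**Theorem 1.** *For every admissible $f$,*
$$|\mathcal N(\lambda_n)-n|\le C\varepsilon,\qquad \lambda_n\asymp n(1+\varepsilon n),\qquad \lambda_n=\frac{\varepsilon\pi^2n^2}{2\beta^2}+O(n).$$
*Here $C$ depends only on $f$. If $f$ is nondecreasing on $[0,\pi/2]$, one may take $C=L/5$.*

For $f=\sin$ this places the positive eigenvalues in the explicit, pairwise disjoint intervals $\mathcal N^{-1}([n-\varepsilon/5,n+\varepsilon/5])$.

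The main result uses the parameter
$$m=n+\frac1{2\varepsilon},$$
which is large as soon as either $n$ is large or $\varepsilon$ is small.

**Theorem 2.** *Let $f$ be admissible and real-analytic, normalized by $f'(0)=1$.*

*(a) There are real-analytic functions $G_0,G_1,\dots$ on $[0,1]$, depending only on $f$, such that for every $J\ge1$*
$$\lambda_n=\varepsilon\sum_{j=0}^{J-1}m^{2-2j}\,G_j\!\left(\frac1{(1+2\varepsilon n)^2}\right)+O(\varepsilon m^{2-2J}).$$

*(b) Put*
$$\mathcal N_1(\lambda)=-\frac{\varepsilon^3\lambda^2}{\pi}\operatorname{Im}\int_0^\pi\frac{f\,f'^2}{(1+4i\varepsilon\lambda f)^{5/2}}\,d\theta .$$
*Then $\mathcal N_1(\lambda_n)=O(n^3m^{-4})$ and*
$$n=\mathcal N(\lambda_n)+\mathcal N_1(\lambda_n)+O(n^3m^{-6}).$$

The proof gives a recursive construction of the $G_j$.

**Corollary 3.** *Let $f=\sin$. Then*
$$\mathcal N_1(\lambda)=\tfrac54\varepsilon^4\lambda^3\,{}_2F_1(\tfrac74,\tfrac94;3;-16\varepsilon^2\lambda^2),\qquad \mathcal N_1(\lambda_n)\asymp n^3m^{-4}.$$
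*Thus $n-\mathcal N(\lambda_n)\asymp n^3m^{-4}$ once $m$ exceeds an absolute constant. Moreover,*
$$\lambda_n=\frac{\varepsilon\pi^2}{2\beta^2}\Big(n+\frac1{2\varepsilon}\Big)^2-\frac{\pi(2+\varepsilon^2)}{8\varepsilon\beta^2}+O_\varepsilon(n^{-2}),\tag{1}$$
$$\lambda_n=n+\varepsilon^2n^3-\frac{\varepsilon^4}{4}(9n^5+5n^3)+O(\varepsilon^6n^7)\qquad(\varepsilon n\le1).\tag{2}$$

Formula (1) shows that the remainder $O(n)$ in Theorem 1 is sharp. For $\varepsilon=1$ and $n=5$ it gives $21.5412$, while the value computed in [W2] is $21.5414$.

The last theorem measures how far the correspondence of eigenvalues in [W2] is from a similarity of operators.

**Theorem 4.** *Let $f$ be admissible, and let $P_n$ be the Riesz projection of $A$ at $\lambda_n$. Then*
$$\|P_n\|\asymp\frac{e^{\mathcal R(\lambda_n)}}{1+n\sqrt\varepsilon},\qquad \mathcal R(\lambda_n)\asymp\min(\varepsilon n^2,n).$$
*For fixed $\varepsilon$ we have $\log\|P_n\|=\pi n+O_\varepsilon(\log (n+1))$. If also $f(\theta)=\theta+O(\theta^2)$, then*
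$$\|P_n\|\asymp_\varepsilon n^{-1-2/\varepsilon}e^{\pi n}.$$

The exponential rate $\pi$ is thus independent of $f$ and $\varepsilon$. In particular, the eigenfunctions do not form a Schauder basis in any order.

## 2. An exact quantization condition

The product formula and phase function in this section are essentially those of [BLM, BMR]. We derive them under our hypotheses, using the identification of a Jost function with a Fredholm determinant [JP].

Put
$$b=\frac1{2\varepsilon}>\frac14,\qquad\kappa=\frac\lambda\varepsilon,\qquad y(\theta)=\int_{\pi/2}^\theta\frac{dt}{f(t)} .$$
For $f=\sin$ this variable appears in [CP]. Since $f\asymp\min(\theta,\pi-\theta)$ on $(0,\pi)$, the map $y$ sends $(0,\pi)$ onto $\mathbb R$. The function $F(y)=f(\theta)$ is positive and even, tends to $0$ at $\pm\infty$, and satisfies
$$F\,dy=d\theta,\qquad |F'|\le LF .$$
Primes on functions of $y$ denote $d/dy$.

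Let $g\in H^1(\mathbb T)$. On each half of the circle, in the variable $y=y(|\theta|)$, the equation $\varepsilon fu'+u=g$ reads $\varepsilon u_y+u=g$. Its only bounded solution is
$$u(y)=2b\int_{-\infty}^ye^{-2b(y-s)}g(s)\,ds.\tag{3}$$
This solution has the same limits as $g$ at $\pm\infty$, and $\|u\|_\infty\le\|g\|_\infty$. Thus $g\mapsto u$ is a bijection from $H^1(\mathbb T)$ onto $\operatorname{Dom}A$ that fixes constants. It follows that $A$ is the direct sum of $0$ on the constants and an operator with compact inverse on their orthogonal complement. So $A$ has compact resolvent.

Now suppose $Au=\lambda u$, that is, $dg/d\theta=i\lambda u$. Integrating (3) by parts shows that $u=u|_{\theta=0}\,\phi(y;\pm\lambda)$ for $\pm\theta\in(0,\pi)$, where $\phi$ is the unique bounded solution of
$$\phi(y)=1+i\lambda\int_{-\infty}^y\big(1-e^{-2b(y-s)}\big)F(s)\phi(s)\,ds.\tag{4}$$
Let $E(\lambda)=\phi(+\infty;\lambda)$. Both $u$ and $g$ match at $\theta=\pm\pi$ exactly when $E(\lambda)=E(-\lambda)$. This is therefore the eigenvalue condition, and each eigenspace is one-dimensional.

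Iterating (4) gives
$$E(\lambda)=1+\sum_{k\ge1}(i\lambda)^k\int_{s_1<\dots<s_k}\ \prod_{j<k}\big(1-e^{-2b(s_{j+1}-s_j)}\big)\prod_{j\le k}F(s_j)\,ds.\tag{5}$$
The first product equals $\det(e^{-b|s_i-s_j|})$. Indeed, subtracting $e^{-b(s_{j+1}-s_j)}$ times row $j$ from row $j+1$, for $j=k-1,\dots,1$, makes this matrix triangular. Hence (5) is Fredholm's series for $\det(I+i\lambda K)$, where $K$ has the continuous kernel $\sqrt{F(s)}\,e^{-b|s-t|}\sqrt{F(t)}$.

The operator $K=2b\sqrt F(b^2-\partial_y^2)^{-1}\sqrt F$ is positive, injective and of trace class, with trace $\pi$. If $k_1,k_2,\ldots>0$ are its eigenvalues, then (see [S, Ch. 3])
$$E(\lambda)=\prod_j(1+i\lambda k_j).$$
Comparing factors shows that $|E(\lambda)|\ne|E(-\lambda)|$ for non-real $\lambda$. For real $\lambda$ we have
$$E=|E|e^{i\Theta},\qquad\Theta(\lambda)=\sum_j\arctan(\lambda k_j).$$
The function $\Theta$ is odd and unbounded, and $\Theta'>0$. On $[0,\infty)$ it is concave and at most $\pi\lambda$. Consequently the eigenvalues are given by
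$$\Theta(\lambda_n)=\pi n,\qquad\text{and}\qquad\lambda_n\ge n\quad(n\ge1).\tag{6}$$

## 3. Proof of Theorem 1

We repeatedly use the fact that $z'=-\alpha z+\zeta$ implies $|z|'\le-(\operatorname{Re}\alpha)|z|+|\zeta|$ almost everywhere.

**Lemma 5.** *Let $V$ be continuous and integrable on $(-\infty,y_1]$, with $\operatorname{Re}V\ge0$. Suppose that $\phi''+2b\phi'=V\phi$, and that $\phi\to1$ and $\phi'\to0$ at $-\infty$. Then $|\phi|\ge1$, and $w=b+\phi'/\phi$ satisfies*
$$w'+w^2=b^2+V,\qquad\operatorname{Re}w\ge b,\qquad|w-b|\le\|V\|_{L^1}.$$

*Proof.* We have
$$(e^{2by}\bar\phi\phi')'=e^{2by}\big(|\phi'|^2+V|\phi|^2\big).\tag{7}$$
So $\operatorname{Re}(\bar\phi\phi')\ge0$, which gives $|\phi|\ge1$ and $\operatorname{Re}w\ge b$. The Riccati equation is immediate. Written as $(w-b)'=-(w+b)(w-b)+V$, it gives the last bound. ∎

Let $\lambda\ge0$. By (4), the lemma applies with $V=i\kappa F$, and $w\to b$ at both ends of $\mathbb R$. The imaginary part of (7) gives $\operatorname{Im}w\ge0$. Define
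$$Q=b^2+i\kappa F,\qquad q=\sqrt Q,\qquad\sigma=\frac{q'}{2q},\qquad\rho=\frac{w-q}{w+q}.$$
Both $w$ and $q$ lie in the closed first quadrant, so $|\rho|\le1$. Also $\rho(\pm\infty)=0$ and $\sigma\in L^1$. From $w'=q^2-w^2$ we obtain
$$\rho'=-2q\rho-\sigma(1-\rho^2),\qquad(\log(w+q))'=q-w+\sigma(1-\rho).\tag{8}$$

The first identity gives $\frac12(|\rho|^2)'\le-2(\operatorname{Re}q)|\rho|^2+2|\sigma\rho|$. Hence $\int(\operatorname{Re}q)|\rho|^2\le\int|\sigma\rho|$, and the Cauchy–Schwarz inequality yields
$$\int_{\mathbb R}|\sigma\rho|\,dy\le\delta:=\int_{\mathbb R}\frac{|\sigma|^2}{\operatorname{Re}q}\,dy=\frac1{16}\int_{\mathbb R}\frac{\kappa^2F'^2}{|Q|^2\operatorname{Re}q}\,dy .$$
Since $|F'|\le LF$ and $\operatorname{Re}q\ge|q|/\sqrt2$,
$$\delta\lesssim\int_0^\infty\frac{\kappa^2\theta\,d\theta}{(b^2+\kappa\theta)^{5/2}}\lesssim\varepsilon .$$

If $f$ is nondecreasing on $[0,\pi/2]$, use $F'^2\le LF|F'|$ and substitute $t=\kappa F/b^2$ on each half-line. Then put $v=\operatorname{Re}\sqrt{1+it}$, so that $\sqrt{1+t^2}=2v^2-1$. This gives
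$$\delta\le\frac L{8b}\int_0^\infty\frac{t\,dt}{(1+t^2)\operatorname{Re}\sqrt{1+it}}=\frac L{8b}\int_1^\infty\frac{4\,dv}{2v^2-1}=\frac{\log(1+\sqrt2)}{\sqrt2}L\varepsilon<\frac{\pi L\varepsilon}5 .$$

Integrating the second identity in (8), we get
$$\int_y^\infty(w-b)=\int_y^\infty(q-b)+\log\frac{w(y)+q(y)}{2\sqrt{bq(y)}}-\int_y^\infty\sigma\rho.\tag{9}$$
The function $\phi(y;\lambda)$ is continuous and zero-free on $[-\infty,\infty]\times[0,\infty)$, and equals $1$ when $y=-\infty$ or $\lambda=0$. Therefore $\int_{\mathbb R}(w-b)=\log|E|+i\Theta$. Also $\int_{\mathbb R}(q-b)=\mathcal R+i\pi\mathcal N$. Letting $y\to-\infty$ in (9) gives
$$\big|\log|E|+i\Theta-\mathcal R-i\pi\mathcal N\big|\le\delta.\tag{10}$$
With (6), this proves the first assertion of the theorem, including the constant $L/5$.

For $t\ge0$ we have $\operatorname{Im}\sqrt{1+it}\asymp t/\sqrt{1+t}$. Hence $\mathcal N(\lambda)\asymp\lambda/\sqrt{1+\varepsilon\lambda}$. Since $\lambda_n\ge1$, we have $\mathcal N(\lambda_n)\gtrsim1$, and the first assertion gives $\mathcal N(\lambda_n)\asymp n$. Writing $\kappa_n=\lambda_n/\varepsilon$, we conclude that
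$$\lambda_n\asymp n(1+\varepsilon n),\qquad\kappa_n\asymp nm,\qquad b^2+\kappa_n\asymp m^2.\tag{11}$$

Finally, $|\operatorname{Im}\sqrt{1+it}-\sqrt{t/2}|\lesssim\min(t^{1/2},t^{-1/2})$, and the right side is integrable against $dt/t$. Therefore
$$\pi\mathcal N(\lambda)=\beta\sqrt{2\kappa}+O(b).\tag{12}$$
Thus $\beta\sqrt{2\kappa_n}=\pi n+O(b)$. Squaring proves the third assertion when $n\ge b$. When $n<b$, both $\lambda_n$ and $\varepsilon n^2$ are $O(n)$. ∎

## 4. Proof of Theorem 2

On the real line, the WKB approximation does not improve with $\lambda$ in the region where $\kappa F\asymp b^2$. We avoid this difficulty by expressing $\Theta$ exactly as an integral over a fixed compact complex path.

### Step 1. An exact formula

The function $1/f(\theta)-1/\theta$ is odd and analytic near $0$. So $z=e^{y(\theta)}$ extends to an odd conformal coordinate near $\theta=0$. Thus $F(y)=\Phi(e^y)$ near $y=-\infty$, where $\Phi$ is odd and holomorphic near $0$, has real Taylor coefficients, and satisfies $\Phi'(0)>0$.

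Choose $a<0$ such that $\Phi$ is univalent on $|z|<e^{a+1}$. By symmetry and univalence, $\Phi(z)$ is real, respectively imaginary, exactly when $z$ is. So $\Phi$ maps each quadrant of this disc into the same quadrant of the plane. Consequently, on the half-strip
$$\Sigma=\{\operatorname{Re}y\le a,\ -\pi/2\le\operatorname{Im}y\le0\}$$
we have $F\neq0$ and $\operatorname{Re}(iF)\ge0$. On its lower edge, $iF>0$.

In the variable $z$, the function $\phi$ solves
$$(z\partial_z)^2\phi+2b\,z\partial_z\phi=i\kappa\Phi(z)\phi .$$
The Frobenius exponents at $0$ are $0$ and $-2b$. Being bounded, $\phi$ is the solution that is holomorphic in the disc with value $1$ at $z=0$. Lemma 5 therefore applies on every horizontal half-line in $\Sigma$. On $\Sigma\cup(-\infty,0]$ we obtain
$$\phi\ne0,\qquad\operatorname{Re}w\ge b,\qquad|w|\lesssim b+\kappa.\tag{13}$$
On the lower edge of $\Sigma$ the equation has real coefficients, so $\phi$ and $w$ are real there.

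Both $e^{by}\phi(y)$ and $e^{-by}\phi(-y)$ solve $\psi''=Q\psi$. Their Wronskian $\phi(y)\phi(-y)(w(y)+w(-y))$ is constant. Comparing $y=0$ with $y=\infty$ gives $bE=\phi(0)^2w(0)$. By continuity in $\lambda$,
$$\Theta=2\operatorname{Im}\int_{-\infty}^0(w-b)\,dy+\arg w(0).$$

Let $\gamma$ run vertically from $y_0=a-i\pi/2$ to $a$, and then along the real axis to $0$. By Cauchy's theorem and the reality of $w$ on the lower edge, we may replace $\int_{-\infty}^0$ by $\int_\gamma$. Since $\operatorname{Im}\int_\gamma dy=\pi/2$,
$$\Theta+\pi b=2\operatorname{Im}\int_\gamma w\,dy+\arg w(0).\tag{14}$$

### Step 2. The expansion of $w$ on $\gamma$

Write $B=b^2$, and for the moment let $(B,\kappa)$ range over $\mathcal Q=[0,\infty)^2\setminus\{0\}$. Put $h=(B+\kappa)^{-1/2}$. On the compact set $\Gamma=\gamma+[-1,0]$, the function $Q=B+i\kappa F$ satisfies $\operatorname{Re}Q\ge0$ and $|Q|\asymp h^{-2}$. In particular $\operatorname{Re}q\gtrsim h^{-1}$.

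Define $w_0=q$, and define $w_k$ recursively by
$$w_{k-1}'+\sum_{l=0}^kw_lw_{k-l}=0\qquad(k\ge1).\tag{15}$$
Induction gives three properties.

* Each $w_k$ is analytic in $(y,B,\kappa)$ near $\Gamma\times\mathcal Q$, and homogeneous of degree $(1-k)/2$ in $(B,\kappa)$. Hence $w_k$ and $w_k'$ are $O(h^{k-1})$ on $\Gamma$.
* Each $w_k$ is real on the lower edge of $\Sigma$.
* On the real axis, $w_k(-y)=(-1)^kw_k(y)$.

As in Dunham's method [Du], separate the even and odd terms:
$$p=\sum_{j<J}w_{2j},\qquad r=\sum_{j<J}w_{2j+1},\qquad W=p+r .$$
Sum (15) over all $k\le2J-1$, and then over the odd ones only. On $\Gamma$ this gives
$$W'+W^2-Q=O(h^{2J-2}),\qquad p'+2pr=O(h^{2J-1}).$$
For small $h$ we also have $\operatorname{Re}W\ge c/h$ and $\operatorname{Re}p\ge c/h$ there.

The difference $d=w-W$ satisfies $d'=-(w+W)d+O(h^{2J-2})$. For $y\in\gamma$, integrate along the segment $[y-1,y]$ and use (13). We get
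$$|d(y)|\lesssim h^{-2}e^{-c/h}+h^{2J-1}\lesssim h^{2J-1}.$$
Thus, on $\gamma$,
$$w=p-\frac{p'}{2p}+O(h^{2J-1}).$$

Since $p'(0)=0$, we have $\arg w(0)=\arg p(0)+O(h^{2J})$. Since $p(y_0)>0$, we have $\operatorname{Im}\int_\gamma p'/p=\arg p(0)$. These two contributions cancel in (14). Define
$$S_j(B,\kappa)=\frac2\pi\operatorname{Im}\int_\gamma w_{2j}\,dy .$$
This function is real-analytic near $\mathcal Q$ and homogeneous of degree $\frac12-j$. By (6), (11) and (14),
$$m=\sum_{j<J}S_j(b^2,\kappa_n)+O(m^{1-2J}).\tag{16}$$
We have proved this for large $m$. For bounded $m$ it is trivial, since all terms are then bounded by (11).

### Step 3. Proof of (b)

For $B>0$, the functions $w_0-b$ and $w_k$ ($k\ge1$) are holomorphic on $\Sigma$ and are $O(e^{\operatorname{Re}y})$ there. Deforming $\gamma$ back to the real axis and using parity, we find
$$S_0=b+\mathcal N(\lambda),\qquad S_j=\frac1\pi\operatorname{Im}\int_{\mathbb R}w_{2j}\,dy\quad(j\ge1).\tag{17}$$
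The recursion gives $w_1=-\sigma$ and
$$w_2=\Big(\frac\sigma{2q}\Big)'+\frac{\sigma^2}{2q}=\Big(\frac\sigma{2q}\Big)'-\frac{\kappa^2F'^2}{32\,Q^{5/2}} .$$
Since $F'^2dy=ff'^2d\theta$, it follows that $S_1=\mathcal N_1(\lambda)$.

For $B=1$, $j\ge1$ and small $\kappa$, the recursion also gives, on the real line,
$$w_{2j}=i\kappa\,2^{-2j-1}F^{(2j)}+\kappa^2\cdot(\text{a real function})+O(\kappa^3e^{-|y|}).$$
The first term integrates to zero, so $S_j(1,\kappa)=O(\kappa^3)$. By homogeneity and continuity,
$$|S_j(B,\kappa)|\lesssim\kappa^3(B+\kappa)^{-5/2-j}\quad\text{on }\mathcal Q .$$
By (11), $S_j(b^2,\kappa_n)=O(n^3m^{-2-2j})$ for $j\ge1$. Now (16) with $J=4$ proves (b).

### Step 4. Proof of (a)

By (17), and by dominated convergence as $B\to0$, we have on all of $\mathcal Q$
$$\partial_\kappa S_0=\frac1{2\pi}\int_0^\pi\operatorname{Re}(B+i\kappa f)^{-1/2}d\theta>0,\qquad S_0(B,0)=\sqrt B,\qquad S_0(0,\kappa)=\frac\beta\pi\sqrt{2\kappa}.$$
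By homogeneity, $S_0\to\infty$ as $\kappa\to\infty$. So for each $\xi\in[0,1]$ there is a unique $G_0(\xi)\ge0$ with $S_0(\xi,G_0(\xi))=1$.

The analytic implicit function theorem gives a real-analytic function $\nu_J(\xi,\eta)$ near $[0,1]\times\{0\}$ such that
$$\sum_{j<J}\eta^jS_j(\xi,\nu_J)=1,\qquad\nu_J(\xi,0)=G_0(\xi).$$
For $j<J$, let $G_j(\xi)$ be the coefficient of $\eta^j$ in $\nu_J$. It is determined by $S_0,\dots,S_j$, so it does not depend on $J$.

Now take
$$\xi=b^2/m^2=(1+2\varepsilon n)^{-2},\qquad\eta=m^{-2},\qquad\nu=\kappa_n/m^2.$$
By homogeneity, (16) becomes
$$\sum_{j<J}\eta^jS_j(\xi,\nu)=1+O(\eta^J).$$
By (11), the points $(\xi,\nu)$ and $(\xi,G_0(\xi))$ lie in a fixed compact convex subset of $\mathcal Q$, on which $\partial_\kappa S_0$ is bounded below. Hence $\nu=G_0(\xi)+O(\eta)$. For small $\eta$, the mean value theorem then gives
$$\nu=\nu_J(\xi,\eta)+O(\eta^J)=\sum_{j<J}\eta^jG_j(\xi)+O(\eta^J).$$
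The resulting estimate for $\nu$ is trivial when $\eta$ is bounded below. Multiplying by $\varepsilon m^2$ proves (a). ∎

## 5. Proof of Corollary 3

Put $x=4\varepsilon\lambda$. For $|t|<1$ and $l\ge0$,
$$-\operatorname{Im}(1+it)^{-5/2}=\frac{5t}2\sum_{l\ge0}\frac{(7/4)_l(9/4)_l}{(3/2)_l\,l!}(-t^2)^l,\qquad\int_0^\pi\sin^{2l+2}\theta\cos^2\theta\,d\theta=\frac\pi8\frac{(3/2)_l}{(3)_l}.$$
These identities give the formula for $\mathcal N_1$ when $x<1$, and analytic continuation gives it for all $x\geq 0$.

By Euler's integral and the connection formula at infinity [DLMF, 15.6.1, 15.8.2], the function ${}_2F_1(\frac74,\frac94;3;-x^2)$ is positive and is asymptotic to
$$\frac{\Gamma(3)\Gamma(1/2)}{\Gamma(9/4)\Gamma(5/4)}\,x^{-7/2}\qquad(x\to\infty).$$
Thus $\mathcal N_1\asymp\varepsilon x^3(1+x)^{-7/2}$, and (11) gives $\mathcal N_1(\lambda_n)\asymp n^3m^{-4}$. Since $\beta=\Gamma(1/4)^2/(2\sqrt{2\pi})$, the same asymptotic formula and homogeneity give
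$$S_1(0,\kappa)=\frac1{8\beta\sqrt{2\kappa}} .$$

Next let $U=iF=i\operatorname{sech}y$. Then $4(U^{-1/2})''=U^{-1/2}-U^{3/2}$. The derivative $(U^{-1/2})'$ vanishes at $0$ and is real at $y_0$. Therefore
$$\operatorname{Im}\int_\gamma U^{-1/2}dy=\operatorname{Im}\int_\gamma U^{3/2}dy=\frac1{\sqrt2}\int_0^{\pi/2}\sqrt{\sin\theta}\,d\theta=\frac\pi{\sqrt2\,\beta}.$$
Differentiating the definition of $S_0$ now gives $\partial_BS_0(0,\kappa)=1/(\beta\sqrt{2\kappa})$.

With $\mu=2\kappa_n$, Taylor expansion in $B$ of (16) with $J=2$ yields
$$m=\frac\beta\pi\sqrt\mu+\frac{b^2+1/8}{\beta\sqrt\mu}+O_\varepsilon(\mu^{-3/2}).$$
Squaring gives $m^2=\beta^2\mu/\pi^2+\frac2\pi(b^2+\frac18)+O_\varepsilon(n^{-2})$, which is (1).

If $\varepsilon n\le1$, then $\lambda_n\asymp n$. Theorem 2(b) and Taylor's theorem give
$$n=\lambda_n-\varepsilon^2\lambda_n^3+\varepsilon^4\big(\tfrac{21}4\lambda_n^5+\tfrac54\lambda_n^3\big)+O(\varepsilon^6n^7).$$
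Successive substitution, starting from $\lambda_n=n+O(\varepsilon^2n^3)$, gives (2). ∎

## 6. Proof of Theorem 4

### An exact formula for $\|P_n\|$

Write $\tilde v(\theta)=v(\pi-\theta)$ and $[u,v]=\int_{\mathbb T}u\tilde v\,d\theta$. For $u,v\in\operatorname{Dom}A$ put $g_u=\varepsilon fu'+u$, and define $g_v$ likewise. The function $g_u\tilde v+u\widetilde{g_v}-u\tilde v$ is continuous on $\mathbb T$. Off $\{0,\pi\}$ its derivative is $g_u'\tilde v-u\,\widetilde{g_v'}$, which is integrable. Hence $[Au,v]=[u,Av]$.

Let $u_n$ be the eigenfunction with $u_n(0)=1$. It equals $\phi(y(\theta);\lambda_n)$ on $(0,\pi)$, and $u_n(-\theta)=\overline{u_n(\theta)}$.

Differentiating (5) in $\lambda$ produces a factor $k$, which amounts to marking one of the $k$ points as $y$. The points to its left sum to $\phi(y)$. Since $F$ is even, those to its right sum to $\phi(-y)$. Thus
$$\frac{dE}{d\lambda}=i\int_{\mathbb R}F(y)\phi(y)\phi(-y)\,dy .$$
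Since $E(\lambda_n)$ is real,
$$[u_n,u_n]=2\operatorname{Im}\frac{dE}{d\lambda}(\lambda_n)=2E(\lambda_n)\Theta'(\lambda_n)\ne0 .$$
The functional $[\,\cdot\,,u_n]$ annihilates the range of $A-\lambda_n$ but not $u_n$. So $\lambda_n$ is algebraically simple and $P_n=u_n[\,\cdot\,,u_n]/[u_n,u_n]$. Evaluating everything at $\lambda=\lambda_n$,
$$\|P_n\|=\frac{|E|}{\Theta'}\int_0^\pi|\phi/E|^2\,d\theta.\tag{18}$$

### The three factors in (18)

By (10), $|E|\asymp e^{\mathcal R}$. By concavity and (6),
$$\frac{\pi n}{\lambda_{2n}-\lambda_n}\le\Theta'(\lambda_n)\le\frac{\pi n}{\lambda_n}.$$
So (11) gives $\Theta'(\lambda_n)\asymp n/\lambda_n$.

For the integral, note that $(w-q)'=-(w+q)(w-q)-q'$ and $|q'|\le L|q|/2\le L\operatorname{Re}q$. Hence
$$|w-q|'\le(\operatorname{Re}q)(L-|w-q|).$$
Since $w-q$ vanishes at $-\infty$, we get $|w-q|\le L$. Together with $|w+q|\ge|q|\ge b>1/4$, this shows that $|w+q|\asymp|q|$.

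Put $x=4\varepsilon\lambda_n$. The real part of (9), at the point $\theta=\pi-t$, now gives
$$|\phi/E|^2\asymp|1+ixf(t)|^{-1/2}e^{-2T(t)},\qquad T(t)=b\int_0^t\frac{\operatorname{Re}\sqrt{1+ixf}-1}{f}\,d\theta .$$
We have $\operatorname{Re}\sqrt{1+i\tau}-1\asymp\omega(\tau):=\min(\tau^2,\tau^{1/2})$. Hence $T(t)\asymp b\,\omega(xt)$ on $[0,\pi/2]$. This extends to $[0,\pi]$ because $T$ is increasing and $T(\pi)=2T(\pi/2)$. In particular, by (11),
$$\mathcal R(\lambda_n)=T(\pi)\asymp b\,\omega(x)\asymp\min(\varepsilon n^2,n).$$

Let $t_*=(1+x\sqrt b)^{-1}$. For $t\le t_*$ we have $xt\le2$ and $T(t)\lesssim1$. So the integral in (18) is $\gtrsim t_*$. It is also
$$\lesssim\min\Big(1,\ \frac1x\int_0^\infty e^{-cb\,\omega(\tau)}d\tau\Big)\lesssim t_* .$$
Since $x\sqrt b\asymp\lambda_n\sqrt\varepsilon$, formulas (18) and (11) give
$$\|P_n\|\asymp\frac{e^{\mathcal R(\lambda_n)}}{n/\lambda_n+n\sqrt\varepsilon}\asymp\frac{e^{\mathcal R(\lambda_n)}}{1+n\sqrt\varepsilon}.$$

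### Fixed $\varepsilon$

Let $D(\tau)=\operatorname{Re}\sqrt{1+i\tau}-\operatorname{Im}\sqrt{1+i\tau}$. Then $D(\tau)=1+O(\tau)$ and $D(\tau)=O(\tau^{-1/2})$. For $x\ge1$, splitting the integral at $\theta=1/x$ gives
$$\mathcal R-\pi\mathcal N=2b\int_0^{\pi/2}\frac{D(xf)-1}{f}\,d\theta=-\frac1\varepsilon\int_{1/x}^{\pi/2}\frac{d\theta}f+O(b).$$
By Theorem 1, $\mathcal N(\lambda_n)=n+O(1)$ and $x\asymp_\varepsilon n^2$. The last integral is $O_\varepsilon(\log(n+1))$ for every admissible $f$. It equals $2\log n+O_\varepsilon(1)$ when $f(\theta)=\theta+O(\theta^2)$. The remaining assertions follow. ∎
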